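\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\loc}{{\operatorname{loc}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Reflectionless transport along bent domain walls]{A short proof of reflectionless transport along bent Dirac domain walls}
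\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirac operator $\Di = D_1\sigma_1 + D_2\sigma_2 + \kappa(x)\sigma_3$ in the plane, with a mass $\kappa$ that changes sign across a bent interface. Drouot recently proved that $\Di$ has a perfectly transmitted edge state at every energy in a window around $0$, apart from a locally finite set. His proof continues the resolvent of $\Di$ meromorphically. We give a short, self-contained proof that stays at one real energy and uses no resolvent: it consists of one weighted inequality, followed by the Fredholm alternative. It also shows that no energy in the window has to be excluded.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When two insulators in different topological phases are placed side by side, the curve between them conducts, and it does so in a single direction. A wave that follows this curve can neither enter the bulk nor turn back, so it should cross a corner with its full amplitude. In honeycomb media, such waves are governed by a Dirac operator whose mass has opposite signs in the two phases \cite{HR08}.

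For this operator, Drouot \cite{Drouot26} established full transmission for an arbitrary bend, at all energies in a spectral window except for a locally finite set. The purpose of this note is to give a simpler proof of his theorem. The new proof covers the exceptional energies too.

\subsection{The model} Our assumptions are those of \cite{Drouot26}. Let
\[
    \Di \defeq D_1\sigma_1 + D_2\sigma_2 + \kappa(x)\sigma_3, \qquad D_j \defeq -i\partial_{x_j},
\]
where $\kappa \in L^\infty(\R^2,\R)$ and
\[
    \sigma_1 \defeq \begin{bmatrix} 0 & 1 \\ 1 & 0 \end{bmatrix}, \qquad
    \sigma_2 \defeq \begin{bmatrix} 0 & -i \\ i & 0 \end{bmatrix}, \qquad
    \sigma_3 \defeq \begin{bmatrix} 1 & 0 \\ 0 & -1 \end{bmatrix}.
\]
Fix a bend angle $\theta_+ \in (-\pi,\pi)$ and put $\theta_- \defeq 0$, $\theta_0 \defeq \theta_+/2$. Note that $\cos\theta_0 > 0$. Let $e_-, e_0, e_+$ be the unit vectors with arguments $\theta_-,\theta_0,\theta_+$. We assume that for some $R > 0$,
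\begin{equation}\label{eq:bent}
    \kappa(x) = \kappa_\pm(x) \defeq k_\pm(x\cdot e_\pm^\perp) \qquad \text{if } \ |x| > R \ \text{ and } \ \pm x\cdot e_0 > 0.
\end{equation}
The profiles $k_\pm \in L^\infty(\R,\R)$ equal $1$ on $(-\infty,-1]$ and $-1$ on $[1,+\infty)$. The interface thus comes in along $\R_- e_-$ and goes out along $\R_+ e_+$.

\subsection{Main result} Let $\Di_\pm$ be the Dirac operator with the straight wall $\kappa_\pm$ in place of $\kappa$. For $\lambda \in \R$, the equation $(\Di_\pm - \lambda)\psi = 0$ is solved by the edge state
\[
    \psi_{\lambda,\pm}(x) \defeq e^{i\lambda x\cdot e_\pm}\phi_\pm(x\cdot e_\pm^\perp), \qquad
    \phi_\pm(y) \defeq c_\pm \begin{bmatrix} e^{-i\theta_\pm/2} \\ e^{i\theta_\pm/2}\end{bmatrix} e^{\int_0^y k_\pm},
\]
where $c_\pm > 0$ is chosen so that $\norm{\phi_\pm}_{L^2(\R)} = 1$. The transverse operators $\Di_\perp^\pm \defeq D_y\sigma_2 + k_\pm(y)\sigma_3$ on $L^2(\R,\C^2)$ have essential spectrum $\R\setminus(-1,1)$, see \cite[Appendix C]{DFW20}, so we may define
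\[
    E \defeq \min(E_-,E_+), \qquad E_\pm \defeq \min\big(\spec(\Di_\perp^\pm)\cap(0,+\infty)\big).
\]
Finally, let $\EE_\nu \defeq e^{-\nu|x|}L^2$, and let $\chi \in L^\infty(\R)$ equal $0$ on $(-\infty,-1]$ and $1$ on $[1,+\infty)$.

\begin{theorem}\label{thm:main}
For every $\lambda \in (-E,E)$, there exist $\nu > 0$, a number $t(\lambda) \in \C$ with $|t(\lambda)| = 1$, and a solution $u \in H^1_\loc$ of $(\Di-\lambda)u = 0$ such that
\begin{equation}\label{eq:main}
    u - \chi(-x\cdot e_-)\,\psi_{\lambda,-} - t(\lambda)\,\chi(x\cdot e_+)\,\psi_{\lambda,+} \ \in \ \EE_\nu.
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{Drouot26} with an empty exceptional set. Corollary \ref{cor:unique} adds that $t(\lambda)$ is unique, and that $u$ is unique off a locally finite set of eigenvalues. Away from these, $u$ is therefore the distorted plane wave of \cite{Drouot26} whenever the latter is defined.

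\subsection{Strategy of proof} We project a function on the edge state of each branch. This gives two scalar amplitudes, which satisfy first-order ordinary differential equations.

In Section \ref{sec:straight} we bound a function in terms of its amplitude and its image under $\Di_\pm - \lambda$. Such a bound survives multiplication by any slowly varying function. We use this twice: to insert an exponential weight, and, in Section \ref{sec:bent}, to glue the two branches. The outcome is Proposition \ref{prop:key}. Roughly, it says that if $(\Di-\lambda)u$ decays exponentially and both amplitudes of $u$ tend to zero, then $u$ decays exponentially, with an estimate.

In Section \ref{sec:scattering} we deduce the theorem. The decay statement gives the asymptotics of every solution of slow growth, and one integration by parts shows that its two limiting amplitudes have the same modulus. The estimate shows that $\Di-\lambda$ has closed range in $\EE_\nu$. By duality, some solution then has a nonzero incoming amplitude.

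\subsection{Relation to existing work} The proof in \cite{Drouot26} continues the resolvents of $\Di_\pm$ across the spectrum and glues them into a parametrix. Its hardest step is the compactness of the gluing error, which is split into five operators and treated with weights in several directions. Analytic Fredholm theory then inverts the parametrix, away from a discrete set. Here the corresponding error is small, because the cutoff varies slowly, and it is absorbed in one line. We do not recover the meromorphic continuation of the resolvent, which is of independent interest. From \cite{Drouot26} we keep the projection on the edge state, the gap on its complement (Step 1 of Lemma \ref{lem:gap}), the cut along $x\cdot e_0 = 0$, and the use of current conservation to get $|t(\lambda)| = 1$.

The scheme of Section \ref{sec:scattering} is classical for problems with cylindrical ends, where Green's formula and duality in weighted spaces produce scattering solutions. See Nazarov--Plamenevsky \cite[Chapter 5]{NP94} and Kalvine \cite{Kalvine04} for waveguides, and Melrose \cite{Melrose93} and the survey \cite[\S1.2]{MP98} for Dirac operators. Those works assume compact cross-sections, so we borrow their scheme but none of their theorems. Exponential weights go back to Combes--Thomas \cite{CT73} and Agmon \cite{Agmon82}. Slowly varying partitions of unity are familiar from IMS localization \cite[Chapter 3]{CFKS87}, and the closed range argument is Peetre's \cite{Peetre61}.

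Among related results, Chen and Bal \cite{CB25} develop scattering theory for perturbations of a straight wall. Bal, Hoskins, Quinn and Rachh \cite{BHQR} use boundary integral equations to construct outgoing solutions at generic energies, when the mass jumps across a smooth, asymptotically straight curve. Ammari and Qiu \cite{AQ26} study sharply bent valley-Hall interfaces. For semiclassical wavepackets along curved or singular interfaces, see \cite{BBDFLW23,FV26}.

\subsection{Notations}
\begin{itemize}
    \item Unless indicated otherwise, function spaces consist of maps from $\R^2$ to $\C^2$. The $L^2$ norm, in one or two variables, is $\norm{\cdot}$, and $\lr{v,w} \defeq \int \overline{v}^\top w$.
    \item For $\nu \in \R$, the norm of $\EE_\nu$ is $\norm{v}_\nu \defeq \norm{e^{\nu|x|}v}$. The pairing $\lr{\cdot,\cdot}$ identifies the dual of $\EE_\nu$ with $\EE_{-\nu}$.
    \item $\EE_\nu^1$ is the Hilbert space of all $v$ such that $v, \partial_1 v, \partial_2 v \in \EE_\nu$.
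    \item For $\xi \in \R^2$, $\xi^\perp \defeq (-\xi_2,\xi_1)$ and $\sigma\cdot\xi \defeq \xi_1\sigma_1 + \xi_2\sigma_2$. This matrix has norm $|\xi|$.
    \item In a statement that carries the sign $\pm$, we use the coordinates $(s,y) \defeq (x\cdot e_\pm, x\cdot e_\pm^\perp)$.
\end{itemize}

\section{The unperturbed Dirac operator}\label{sec:straight}

\subsection{Preliminaries} Fix $\lambda \in (-E,E)$ and write
\[
    L \defeq \Di - \lambda, \qquad L_\pm \defeq \Di_\pm - \lambda, \qquad \psi_\pm \defeq \psi_{\lambda,\pm}.
\]
From the formula for $\psi_\pm$ we read off
\begin{equation}\label{eq:psi}
    L_\pm\psi_\pm = 0, \qquad (\sigma\cdot e_\pm)\psi_\pm = \psi_\pm, \qquad |\psi_\pm| + |\nabla\psi_\pm| \leq Ce^{-|y|}.
\end{equation}
The proof has one parameter, the decay rate $\nu > 0$. We fix it so small that
\begin{equation}\label{eq:nu}
    8\nu \leq \cos\theta_0, \qquad 3\nu + E\eta \leq E - |\lambda|, \qquad \text{where} \quad \eta \defeq \max_\pm \norm{(e^{\nu|y|}-1)\phi_\pm}.
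\end{equation}
This is possible because $\eta \to 0$ as $\nu \to 0$, by dominated convergence. Constants $C$ depend only on $\nu$, $\chi$ and the data in \eqref{eq:bent}.

We use the Leibniz rule $L(\rho v) = \rho Lv - i(\sigma\cdot\nabla\rho)v$ for scalar $\rho$, and three standard facts. They hold for $L_\pm$ as well as for $L$.
\begin{enumerate}
    \item[(F1)] If $v, Lv \in L^2$ then $v \in H^1$ and $\norm{\nabla v} \leq \norm{Lv} + C\norm{v}$, by Plancherel's theorem. Multiplying by cutoffs, we see that $v, Lv \in L^2_\loc$ implies $v \in H^1_\loc$. Multiplying by $e^{\nu|x|}$, we get $\norm{v}_{\EE_\nu^1} \leq C(\norm{Lv}_\nu + \norm{v}_\nu)$ whenever the right side is finite.
    \item[(F2)] If $w \in \EE_\nu^1$ and $v, Lv \in \EE_{-\nu}$, then $\lr{Lw,v} = \lr{w,Lv}$, since $C_c^\infty$ is dense in $\EE_\nu^1$.
    \item[(F3)] The inclusion $\EE_\nu^1 \subset L^2$ is compact, by Rellich's theorem and the growth of the weight.
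\end{enumerate}

\subsection{The edge amplitude} The \emph{edge amplitude} of $v \in \EE_{-\nu}$ is the scalar function
\[
    A_\pm v(s) \defeq \int_\R \overline{\psi_\pm(s,y)}^\top v(s,y)\,dy.
\]
By the Cauchy--Schwarz inequality and $\nu < 1$, it belongs to $L^2_\loc(\R)$, and
\begin{equation}\label{eq:A}
    \norm{A_\pm v} \leq \norm{v}, \qquad \norm{e^{\nu|s|}A_\pm v} \leq \norm{v}_\nu.
\end{equation}

\begin{lemma}\label{lem:ode}
If $v, L_\pm v \in \EE_{-\nu}$, then $(A_\pm v)' = iA_\pm L_\pm v$ in the sense of distributions.
\end{lemma}

\begin{proof}
Let $g \in C_c^\infty(\R,\R)$. By \eqref{eq:psi}, $w = g(s)\psi_\pm$ lies in $\EE_\nu^1$ and $L_\pm w = -ig'(s)\psi_\pm$. So (F2) reads $i\int g' A_\pm v\,ds = \int g\,A_\pm L_\pm v\,ds$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\varphi : \R^2 \to \R$ be $\nu$-Lipschitz, with $\varphi(0) = 0$. If $e^\varphi v \in H^1$, then
\[
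    2\nu\norm{e^\varphi v} \leq \norm{e^\varphi L_\pm v} + E\,\norm{e^{\nu|s|}A_\pm v}.
\]
\end{lemma}

\begin{proof} \textbf{1.} With $U \defeq \operatorname{diag}(e^{i\theta_\pm/2},e^{-i\theta_\pm/2})$, we have
\[
    \Di_\pm = (\sigma\cdot e_\pm)D_s + T, \qquad T \defeq (\sigma\cdot e_\pm^\perp)D_y + k_\pm(y)\sigma_3 = U^*\Di_\perp^\pm U.
\]
The selfadjoint operator $T$ on $L^2(\R,\C^2)$ anticommutes with $\sigma\cdot e_\pm$. Its spectrum is therefore symmetric, and meets $(-E,E)$ only at $0$. Its kernel is $\C\phi_\pm$, because the second solution $U^*(1,-1)^\top e^{-\int_0^y k_\pm}$ of the differential equation $Tg = 0$ grows. By the spectral theorem,
\[
    \norm{Tg} \geq E\,\norm{g - \lr{\phi_\pm,g}\phi_\pm}, \qquad g \in H^1(\R,\C^2).
\]

Let $h \in H^1$. After a Fourier transform in $s$, the same anticommutation gives $\norm{\Di_\pm h}^2 = \norm{D_s h}^2 + \norm{Th}^2$. Hence $\norm{\Di_\pm h} \geq E\norm{h - (A_\pm h)\psi_\pm} \geq E\norm{h} - E\norm{A_\pm h}$, and so
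\begin{equation}\label{eq:gap}
    (E-|\lambda|)\norm{h} \leq \norm{L_\pm h} + E\norm{A_\pm h}.
\end{equation}

\textbf{2.} Take $h = e^\varphi v$. The Leibniz rule gives $\norm{L_\pm h} \leq \norm{e^\varphi L_\pm v} + \nu\norm{h}$. Moreover,
\[
    A_\pm h(s) = e^{\varphi(s,0)}A_\pm v(s) + \int_\R \big(1 - e^{\varphi(s,0)-\varphi(s,y)}\big)\,\overline{\psi_\pm}^\top h\,dy.
\]
Here $\varphi(s,0) \leq \nu|s|$, and the factor in parentheses has modulus at most $e^{\nu|y|}-1$. The Cauchy--Schwarz inequality in $y$ yields $\norm{A_\pm h} \leq \norm{e^{\nu|s|}A_\pm v} + \eta\norm{h}$. Insert both bounds in \eqref{eq:gap}. The lemma follows, since $E - |\lambda| - \nu - E\eta \geq 2\nu$ by \eqref{eq:nu}.
\end{proof}

\section{Bent domain walls}\label{sec:bent}

\subsection{Definitions} Let $\chi_+$ be the continuous function that equals $0$ for $x\cdot e_0 \leq -1/\nu$, equals $1$ for $x\cdot e_0 \geq 1/\nu$, and is affine in between. Let $\chi_- \defeq 1-\chi_+$. Then $|\nabla\chi_\pm| \leq \nu/2$. Set
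\[
    \Psi_\pm \defeq \chi_\pm\psi_\pm, \qquad V_\pm \defeq -i\sigma\cdot\nabla\chi_\pm + \chi_\pm(\kappa_\pm-\kappa)\sigma_3.
\]
The Leibniz rule gives, for $u \in H^1_\loc$,
\begin{equation}\label{eq:leibniz}
    L_\pm(\chi_\pm u) = \chi_\pm Lu + V_\pm u, \qquad L\Psi_\pm = -V_\pm^*\psi_\pm.
\end{equation}
The next lemma contains the geometry of the bend.

\begin{lemma}\label{lem:geometry}
\emph{(a)} The function $\chi_\pm(\kappa_\pm-\kappa)$ vanishes almost everywhere outside a ball.

\emph{(b)} If $m$ is one of $V_\pm$, $\chi_+\chi_-$ and $\chi_\pm - \chi(\pm s)$, then $|m||\psi_\pm| \leq Ce^{-2\nu|x|-|y|/2}$. Consequently, $m\psi_\pm$ and $m^*\psi_\pm$ belong to $\EE_\nu$, and
\begin{equation}\label{eq:gain}
    \norm{e^{\nu|s|}A_\pm(mu)} \leq C\norm{u}_{-\nu}, \qquad u \in \EE_{-\nu}.
\end{equation}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:bent}, it suffices to show that $\kappa_+ = \kappa_-$ far out in the strip $|x\cdot e_0| \leq 1/\nu$. In this strip, $x\cdot e_+^\perp$ and $x\cdot e_-^\perp$ both equal $\cos\theta_0\,(x\cdot e_0^\perp) + O(1)$. For large $|x|$ they are thus both $\geq 1$ or both $\leq -1$, so that $\kappa_+(x) = \kappa_-(x)$.

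(b) We have $x\cdot e_0 = s\cos\theta_0 \mp y\sin\theta_0$. If $|s|\cos\theta_0 > |y| + R + 1/\nu$, then $x\cdot e_0$ has the sign of $s$ and $|x\cdot e_0| > R + 1/\nu$. Each of the three functions $m$ vanishes at such points. At all other points,
\[
    8\nu|x| \leq |x|\cos\theta_0 \leq 2|y| + R + 1/\nu,
\]
hence $e^{-|y|} \leq Ce^{-2\nu|x|-|y|/2}$. Since $m$ is bounded, the pointwise bound follows from \eqref{eq:psi}. The Cauchy--Schwarz inequality in $y$ then gives \eqref{eq:gain}.
\end{proof}

\subsection{Amplitudes at infinity} We work in the space
\[
    \XX \defeq \{u \in \EE_{-\nu} : Lu \in \EE_\nu\}, \qquad \norm{u}_\XX \defeq \norm{Lu}_\nu + \norm{u}_{-\nu}.
\]
We have $\EE_\nu^1 \subset \XX \subset H^1_\loc$, by (F1). Also $\Psi_\pm \in \XX$, by \eqref{eq:leibniz} and Lemma \ref{lem:geometry}(b).

Given $u \in \XX$, let $a_\pm \defeq A_\pm(\chi_\pm u)$. Lemma \ref{lem:ode} and \eqref{eq:leibniz} compute its derivative, which we bound by \eqref{eq:A} and \eqref{eq:gain}:
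\begin{equation}\label{eq:ode}
    a_\pm' = iA_\pm(\chi_\pm Lu + V_\pm u), \qquad \norm{e^{\nu|s|}a_\pm'} \leq C\norm{u}_\XX.
\end{equation}
Thus $a_\pm'$ is integrable, and $a_\pm$ has a limit at each end of $\R$. If $a_\pm$ is square integrable near an end, the limit there is zero. This happens at $\mp\infty$: on the half-line $\pm s \leq -1$ we have $a_\pm = A_\pm(mu)$ with $m = \chi_\pm - \chi(\pm s)$, and \eqref{eq:gain} applies. The other end defines a linear form $\alpha_\pm$ on $\XX$:
\begin{equation}\label{eq:alpha}
    a_\pm(\mp\infty) = 0, \qquad \alpha_\pm(u) \defeq a_\pm(\pm\infty).
\end{equation}
We call $\alpha_-(u)$ the incoming amplitude of $u$, and $\alpha_+(u)$ its outgoing amplitude.

\begin{lemma}\label{lem:alpha}
\emph{(a)} We have $\alpha_\pm(\Psi_\pm) = 1$, $\alpha_\pm(\Psi_\mp) = 0$, and $\alpha_\pm = 0$ on $\XX\cap L^2$.

\emph{(b)} If $u \in \XX$ and $Lu = 0$, then $\lr{L\Psi_\pm,u} = \pm i\alpha_\pm(u)$.
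\end{lemma}

\begin{proof}
(a) For $u = \Psi_\pm$, dominated convergence gives $a_\pm(s) = \int \chi_\pm^2|\phi_\pm|^2dy \to 1$ as $s \to \pm\infty$. In the other two cases $\chi_\pm u \in L^2$; for $u = \Psi_\mp$, this is Lemma \ref{lem:geometry}(b) with $m = \chi_+\chi_-$. Then $a_\pm \in L^2(\R)$ by \eqref{eq:A}, so its limits vanish.

(b) By \eqref{eq:alpha}, \eqref{eq:ode} and \eqref{eq:leibniz},
\[
    \pm\alpha_\pm(u) = \int_\R a_\pm'\,ds = i\lr{V_\pm^*\psi_\pm,u} = -i\lr{L\Psi_\pm,u}. \qedhere
\]
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:key}
If $u \in \XX$ and $\alpha_-(u) = \alpha_+(u) = 0$, then $u \in \EE_\nu^1$ and
\[
    \norm{u}_{\EE_\nu^1} \leq C\big(\norm{Lu}_\nu + \norm{u}_{-\nu}\big).
\]
\end{proposition}

\begin{proof} \textbf{1.} The functions $a_\pm$ now vanish at both ends of $\R$. Hence, for $s > 0$,
\[
    e^{\nu s}|a_\pm(s)| \leq \int_0^\infty e^{-\nu r}\,e^{\nu(s+r)}|a_\pm'(s+r)|\,dr,
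\]
and the mirror inequality holds for $s < 0$. Minkowski's inequality and \eqref{eq:ode} give
\begin{equation}\label{eq:hardy}
    \norm{e^{\nu|s|}a_\pm} \leq \nu^{-1}\norm{e^{\nu|s|}a_\pm'} \leq C\norm{u}_\XX.
\end{equation}

\textbf{2.} For $N > 0$, let $\varphi(x) \defeq \nu\min(|x|,2N-|x|)$. Since $\varphi \leq 2\nu N - \nu|x|$, both $e^\varphi u$ and $e^\varphi Lu$ lie in $L^2$. So $e^\varphi\chi_\pm u \in H^1$, by (F1). Since $\varphi \leq \nu|x|$ and $|\nabla\chi_\pm| \leq \nu/2$, we obtain from \eqref{eq:leibniz} and Lemma \ref{lem:geometry}(a) that
\[
    \norm{e^\varphi L_\pm(\chi_\pm u)} \leq \norm{Lu}_\nu + \frac{\nu}{2}\norm{e^\varphi u} + C\norm{u}_{-\nu},
\]
with $C$ independent of $N$. Apply Lemma \ref{lem:gap} to $v = \chi_\pm u$, sum over the two signs, and use \eqref{eq:hardy}:
\[
    2\nu\norm{e^\varphi u} \leq 2\nu\sum_\pm\norm{e^\varphi\chi_\pm u} \leq \nu\norm{e^\varphi u} + C\norm{u}_\XX.
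\]
Therefore $\norm{e^\varphi u} \leq C\norm{u}_\XX$. As $N \to \infty$, $\varphi$ increases to $\nu|x|$, and we get $\norm{u}_\nu \leq C\norm{u}_\XX$. We conclude with (F1).
\end{proof}

\section{Scattering states}\label{sec:scattering}

Let $\NN \defeq \{u \in \EE_{-\nu} : Lu = 0\}$. This is a subspace of $\XX$.

\subsection{Far field asymptotics}

\begin{lemma}\label{lem:far}
Every $u \in \NN$ satisfies
\[
    u - \alpha_-(u)\Psi_- - \alpha_+(u)\Psi_+ \in \EE_\nu^1, \qquad |\alpha_+(u)| = |\alpha_-(u)|.
\]
\end{lemma}

\begin{proof}
Let $w \defeq u - \alpha_-(u)\Psi_- - \alpha_+(u)\Psi_+ \in \XX$. Its amplitudes vanish by Lemma \ref{lem:alpha}(a), so $w \in \EE_\nu^1$ by Proposition \ref{prop:key}. Then $\lr{Lw,u} = \lr{w,Lu} = 0$ by (F2). Expanding $Lw$ and using Lemma \ref{lem:alpha}(b), we find
\[
    0 = -\lr{Lw,u} = \sum_\pm \overline{\alpha_\pm(u)}\,\lr{L\Psi_\pm,u} = i|\alpha_+(u)|^2 - i|\alpha_-(u)|^2. \qedhere
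\]
\end{proof}

\subsection{Existence} We need the following form of the Fredholm alternative.

\begin{lemma}\label{lem:fredholm}
If $f \in \EE_\nu$ and $\lr{f,v} = 0$ for all $v \in \NN$, then $f = Lw$ for some $w \in \EE_\nu^1$.
\end{lemma}

\begin{proof} \textbf{1.} By Lemma \ref{lem:alpha}(a) and Proposition \ref{prop:key},
\begin{equation}\label{eq:peetre}
    \norm{w}_{\EE_\nu^1} \leq C\big(\norm{Lw}_\nu + \norm{w}\big), \qquad w \in \EE_\nu^1.
\end{equation}
It follows that the bounded operator $L : \EE_\nu^1 \to \EE_\nu$ is bounded below on the orthogonal complement of its kernel. Otherwise, this complement would contain unit vectors $w_n$ with $Lw_n \to 0$. A subsequence would converge in $L^2$ by (F3), hence in $\EE_\nu^1$ by \eqref{eq:peetre}. Its limit would be a unit vector lying in the kernel and orthogonal to it. So the range $L\EE_\nu^1$ is closed in $\EE_\nu$.

\textbf{2.} If $f$ were outside this range, the Hahn--Banach theorem would give $v \in \EE_{-\nu}$ with $\lr{f,v} \neq 0$ and $\lr{Lw,v} = 0$ for all $w \in \EE_\nu^1$. Taking $w \in C_c^\infty$ shows that $v \in \NN$, which contradicts the assumption on $f$.
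\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\alpha_-$ vanishes on $\NN$. By Lemma \ref{lem:alpha}(b), $\lr{L\Psi_-,v} = 0$ for all $v \in \NN$. By Lemma \ref{lem:fredholm}, $L\Psi_- = Lw$ for some $w \in \EE_\nu^1$. But then $\Psi_- - w$ belongs to $\NN$ and has incoming amplitude $1$, a contradiction.

Hence there exists $u \in \NN \subset H^1_\loc$ with $\alpha_-(u) = 1$. Put $t(\lambda) \defeq \alpha_+(u)$. Lemma \ref{lem:far} shows that $|t(\lambda)| = 1$ and $u - \Psi_- - t(\lambda)\Psi_+ \in \EE_\nu$. Finally, $\Psi_\pm - \chi(\pm x\cdot e_\pm)\psi_\pm \in \EE_\nu$ by Lemma \ref{lem:geometry}(b). This proves \eqref{eq:main}.
\end{proof}

\subsection{Uniqueness} This last statement is a complement to Theorem \ref{thm:main}. It identifies our solution with that of \cite{Drouot26}.

\begin{corollary}\label{cor:unique}
Two solutions of $(\Di-\lambda)u = 0$ of the form \eqref{eq:main} have the same coefficient $t(\lambda)$, and they coincide unless $\lambda$ is an eigenvalue of $\Di$. The eigenvalues of $\Di$ in $(-E,E)$ have finite multiplicity and are locally finite in $(-E,E)$.
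\end{corollary}

\begin{proof}
The difference of two such solutions lies in $\NN$. By Lemma \ref{lem:alpha}(a), its incoming amplitude is $0$ and its outgoing amplitude is the difference of the two coefficients. By Lemma \ref{lem:far}, the coefficients agree and the difference lies in $\EE_\nu^1 \subset H^1$.

Given $0 < \lambda_0 < E$, a single $\nu$ satisfies \eqref{eq:nu} for all $\lambda \in [-\lambda_0,\lambda_0]$. Proposition \ref{prop:key} then holds with a single constant, because $\chi_\pm$, $V_\pm$ and $|\psi_\pm|$ do not depend on $\lambda$. So an orthonormal family of eigenfunctions with eigenvalues in $[-\lambda_0,\lambda_0]$ is bounded in $\EE_\nu^1$. By (F3), it is finite.
\end{proof}

\end{document}
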